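# Variation of weights gives all minimal models of parabolic Higgs moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thaddeus proved that, for full flags, the moduli space of parabolic Higgs bundles undergoes a Mukai elementary transformation when the weights cross a wall. We describe wall-crossing for arbitrary flags in every genus, including the walls where two weights collide. We then prove a converse: every minimal model of the moduli space over the Hitchin base arises by varying the weights. We deduce the Kawamata–Morrison cone conjecture for the fibration given by the Hitchin map and the determinant. We compute the movable cone under a numerical hypothesis, and the nef cones in genus at least two.

## 1. Introduction

### Previous results

For full flags, Thaddeus [T] showed that the moduli spaces on the two sides of a wall are related by an elementary transformation. Fu, Hoskins and Pepin Lehalleur [FHP] deduced that the integral Chow motive is then independent of the generic weight. Other comparisons of weights concern the diffeomorphism type [Nk] or motivic classes [FSS].

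The converse question is whether variation of stability produces *all* minimal models. The answer is known to be yes for sheaves on K3 surfaces (Bayer–Macrì [BM2]) and for quiver varieties (Bellamy–Craw–Schedler [BCS]). Moon and Yoo [MY] proved an analogue for rank two parabolic bundles on $\mathbb P^1$ without Higgs field. I know of no general result of this kind for parabolic Higgs bundles, even with full flags. The results on the relative cone conjecture in [Li, MSt, HPX] are conditional or concern other kinds of fibrations, and they do not identify the models.

### Setting

Let $C$ be a smooth complex projective curve of genus $g$, with canonical bundle $K$. Let $D=p_1+\dots+p_n$ be a reduced divisor with $n\ge1$, and let $z_i$ be a local coordinate at $p_i$. Fix integers $r,d$ and positive integers $m_{ij}$ ($1\le j\le \ell_i$) with
$$\sum_j m_{ij}=r\quad\text{for each } i,\qquad \gcd(d,\text{ all }m_{ij})=1 .$$
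The second condition is exactly what is needed for generic weights to exist. Full flags are the case where all $m_{ij}=1$.

A *parabolic bundle* $E$ is a bundle on $C\setminus D$ with, at each $p_i$, a decreasing left-continuous chain of lattices $E_i^x$ ($x\in\mathbb R$) such that $E_i^{x+1}=z_iE_i^x$. Write $E^x$ for the resulting bundle on $C$ and $\mathrm{gr}_i^xE$ for the graded pieces. Put
$$\operatorname{pdeg}E=\deg E^0+\sum_i\sum_{0\le x<1}x\dim \mathrm{gr}^x_iE .$$
A *Higgs field* $\phi$ maps each $E^x$ to $E^x\otimes K(D)$. It is *strongly parabolic* if its residues vanish on the graded pieces. Stability is defined by the slope $\operatorname{pdeg}/\operatorname{rk}$. Semistable objects of a fixed slope form an abelian category of finite length. Two of them are *S-equivalent* if they have the same Jordan–Hölder factors.

We let the weights range over a whole vector space, containing a lattice $T$:
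$$A=\Big\{(\alpha_{ij}) : \sum_j m_{ij}\alpha_{ij}=0\text{ for each }i\Big\},\qquad T=\{\alpha\in A:\text{all }\alpha_{ij}\in\mathbb Z\}.$$
A *type of rank $r'$* is a tuple of integers $m'_{ij}\ge0$ with $\sum_jm'_{ij}=r'$ for each $i$. There are two kinds of walls in $A$:

* *flag walls* $\alpha_{ij}-\alpha_{ik}=e$, with $j\ne k$ and $e\in\mathbb Z$;
* *slope walls* $d'+\sum m'_{ij}\alpha_{ij}=r'd/r$, with $d'\in\mathbb Z$ and $m'\le m$ a type of rank $0<r'<r$.

If $m'$ is proportional to $m$, the last equation has no solution, by the gcd condition. So the walls form a locally finite, $T$-periodic arrangement of rational hyperplanes with finitely many directions. Weights on no wall are *generic*, and the components of the generic set are *chambers*. The usual weight simplex, modulo adding a constant at each point, is one component of the complement of the flag walls.

For generic $\alpha$, let $M_\alpha$ be the moduli space of stable strongly parabolic Higgs bundles of rank $r$ and parabolic degree $d$ such that $\mathrm{gr}_{ij}E:=\mathrm{gr}_i^{\alpha_{ij}}E$ has dimension $m_{ij}$. By definition $M_{\alpha+a}=M_\alpha$ for $a\in T$. The characteristic polynomial and the line bundle $(\det E^0)(-\sum m_{ij}\lfloor\alpha_{ij}\rfloor p_i)$ define a projective morphism [Y1]
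$$h:M_\alpha\to S:=B\times \operatorname{Pic}^d(C),\qquad B=\bigoplus_{k=1}^rH^0(K(D)^k).$$

If $\beta$ lies in the closure of the chamber of $\alpha$, let $E(\beta)$ be obtained from $E$ by moving each jump $\alpha_{ij}+e$ to $\beta_{ij}+e$, merging jumps that collide. Parabolic degrees of subbundles are affine in $\beta$. Hence $E(\beta)$ is semistable, and $M_\alpha$ depends only on the chamber.

For types $m',m''$ of ranks $r',r''$, put
$$\langle m',m''\rangle=(2g-2)r'r''+\sum_i\sum_{j\ne k}m'_{ij}m''_{ik}.$$
Then $\dim M_\alpha=2+\langle m,m\rangle$. **We assume throughout that some $M_\alpha$ is nonempty of dimension greater than $2g$.** Among nonempty moduli spaces this excludes only rank one, genus one with trivial flags, and dimension zero.

### Results

**Theorem A (wall-crossing for all flags).** All the $M_\alpha$ are nonempty and irreducible. They are related by birational maps $b:M_\alpha\dashrightarrow M_{\alpha'}$ over $S$, closed under composition, which are isomorphisms in codimension one.

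Let $\alpha_\pm$ lie in adjacent chambers, and let $\beta$ be a rational point in the relative interior of their common facet. There are projective birational morphisms $f_\pm:M_{\alpha_\pm}\to Y$ onto a normal variety, with $b=f_-^{-1}f_+$. They contract exactly the complete curves along which the $E(\beta)$ are S-equivalent. Exactly one of the following holds:

* (i) $f_+$ and $f_-$ are isomorphisms;
* (ii) $f_+$ and $f_-$ are small contractions, and $b$ is the flop;
* (iii) $f_+$ and $f_-$ contract a divisor, and $b$ is an isomorphism.

A *minimal model* of $M_\alpha$ is a $\mathbb Q$-factorial terminal variety $M'$, projective over $B$ with relatively nef canonical class, together with a birational map $M_\alpha\dashrightarrow M'$ over $B$. This map is the *marking*. All cones of divisors below are relative to $S$.

**Theorem B (converse).** Let $M=M_\alpha$.

1. Every marked minimal model of $M$ is isomorphic to some $b:M\dashrightarrow M_{\alpha'}$. The minimal models are therefore smooth, and finite in number as unmarked varieties. They have isomorphic integral Voevodsky motives and Chow rings.
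2. Formula (3) below defines an affine map $\lambda$ from $A$ onto an affine hyperplane in $N^1(M/S)_{\mathbb R}$ not containing $0$. The cones $\operatorname{Nef}(M)$ and $\overline{\operatorname{Mov}}(M)$ are rational polyhedral. Each is the closed cone over the image of a union of chambers.
3. The Kawamata–Morrison cone conjecture holds for $M/S$. That is, $\operatorname{Aut}(M/S)$ acting on the effective nef cone, and $\operatorname{Bir}(M/S)$ acting on the effective movable cone, have rational polyhedral fundamental domains.

For explicit answers we use the condition
$$(*)\qquad \langle m',m''\rangle\ge3\quad\text{whenever } m=m'+m''\text{ with } m',m''\text{ types of positive rank.}$$
Each point with $\ell_i\ge2$ contributes at least $1$ to $\langle m',m''\rangle$. So $(*)$ holds if $g\ge2$ and there is one such point, or if $g=1$ and there are three. For full flags in any genus it says $(r-1)(2g-2+n)\ge3$.

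Call a flag wall $\alpha_{ij}-\alpha_{ik}=e$ a *mirror* if $m_{ij}=m_{ik}$. Let $c_i$ be the number of distinct values among $m_{i1},\dots,m_{i\ell_i}$, and put $\varrho=\sum_i(c_i-1)$.

**Theorem C (explicit cones).** Assume $(*)$. Let $\Omega$ be the component of the complement of the mirrors that contains $\alpha$.

1. The map $\lambda$ is injective, so $\dim N^1(M/S)_{\mathbb R}=1+\sum_i(\ell_i-1)$.
2. Case (iii) occurs exactly on the mirrors, and $\overline{\operatorname{Mov}}(M)$ is the closed cone over $\lambda(\Omega)$.
3. The image of $\operatorname{Bir}(M/S)$ in $GL(N^1(M/S))$ contains $\mathbb Z^\varrho$ with finite index. There are finitely many marked minimal models if and only if $\varrho=0$.
4. If $g\ge2$, case (i) never occurs, and $\operatorname{Nef}(M)$ is the cone over the image of the closed chamber of $\alpha$. The marked minimal models correspond bijectively to the chambers in $\Omega$.

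For full flags $\Omega$ is the usual weight simplex. So under $(*)$ the spaces in Thaddeus's theorem already exhaust the minimal models.

Partial flags behave differently. Take $g\ge2$ and $n=1$.

* For $m=(2,3)$, some fibres of $f_\pm$ are Grassmannians $\mathrm{Gr}(2,5)$ (see §6), so the flop is not an elementary transformation.
* For $m=(1,2)$ and $d=0$, the walls are $\alpha_{11}-\alpha_{12}\in\mathbb Z\cup\frac32\mathbb Z$. They give a doubly infinite chain of flops, and $\overline{\operatorname{Mov}}(M)$ is a half-plane.

For $g\le1$ I do not give a numerical criterion separating (i) from (ii). When $(*)$ fails I do not list the walls of type (iii).

### Method and tools

We realize all the $M_\alpha$ as special fibres of families that agree away from the special fibre. Comparing birational symplectic varieties by deforming them is an idea of Huybrechts [Hu], Nakajima [Nk] and Namikawa [Nm]. We also adapt Markman's diagonal argument [Mk] and the Bayer–Macrì positivity lemma [BM1].

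We use the relative Kleiman criterion, the basepoint-free theorem and the negativity lemma [KM], and the following standard facts.

**(F1)** A birational map between $\mathbb Q$-factorial terminal varieties, projective over a base and with relatively nef canonical classes, is an isomorphism in codimension one [KM, §3.8]. It identifies the spaces $N^1$ and the movable cones. It is an isomorphism if it carries some ample class to an ample class.

**(F2)** If a projective birational morphism contracts a divisor, then some contracted curve has nonnegative degree on all of $\overline{\operatorname{Mov}}$. Indeed, take a general member of a family of contracted curves covering the divisor.

## 2. A family whose general fibre does not depend on the weights

Choose complex numbers $\xi_{ij}$, very general subject to $\sum m_{ij}\xi_{ij}=0$. Then for every integer tuple $m'$,
$$\sum m'_{ij}\xi_{ij}=0\ \Longrightarrow\ m'\in\mathbb Q\,m. \tag{1}$$
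In particular $\xi_{ij}\neq\xi_{ik}$ for $j\ne k$.

For generic $\alpha$, let $\mathcal M_\alpha$ be the moduli space of stable triples $(E,\phi,t)$ with $t\in\mathbb C$. It is defined like $M_\alpha$, except that the residue acts on $\mathrm{gr}_{ij}E$ as the scalar $t\xi_{ij}$. It is closed in the product of $\mathbb C$ with Yokogawa's moduli space [Y1], so it is projective over $S\times\mathbb C$. Its fibre over $t=0$ is $M_\alpha$.

Scalars act on $\det R\Gamma(E^0)$ and on the $\det\mathrm{gr}_{ij}E$ with weights whose gcd is $1$. The usual descent argument therefore gives a universal family.

For two objects with the same $t$, consider the complex
$$\mathcal H(E',E'')=\big[\mathrm{ParHom}(E',E'')\to \mathrm{SParHom}(E',E'')\otimes K(D)\big].$$
Here ParHom consists of the filtered maps, SParHom of those vanishing on graded pieces, and the differential is $u\mapsto\phi''u-u\phi'$. This complex governs homomorphisms, extensions and deformations ([Y2], [T, §3]). Serre duality and Riemann–Roch give
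$$\mathbb H^k(\mathcal H(E',E''))^*=\mathbb H^{2-k}(\mathcal H(E'',E')),\qquad \chi(\mathcal H(E',E''))=-\langle m',m''\rangle .$$

**Lemma 1.** The map $t:\mathcal M_\alpha\to\mathbb C$ is smooth. Both $\mathcal M_\alpha$ and $M_\alpha$ have trivial canonical bundle. The nonempty fibres of $h$ have positive dimension.

*Proof.* The obstruction to lifting $(E,\phi)$ over a small extension, given a lift of $t$, lies in $\mathbb H^2(\mathcal H(E,E))$. By stability and duality, the trace maps this group isomorphically to $H^1(K)$. The trace of the obstruction is the obstruction to lifting $\operatorname{tr}\phi$ to a logarithmic form with residues $t\sum_jm_{ij}\xi_{ij}$. It vanishes because these residues sum to zero. So $t$ is smooth. Serre duality gives a nondegenerate alternating form $\omega$ on the relative tangent bundle, which trivializes the canonical bundles.

The last claim follows from Hitchin's commutativity argument. For $\eta\in H^1(K\otimes K(D)^{-k-1})$, the differential of the function $\eta(\operatorname{tr}\phi^{k+1})$ is $\omega$-dual to a multiple of the class of the cocycle $(\eta\phi^k,0)$. Such classes are mutually $\omega$-orthogonal. So the image of $M_\alpha$ in $B$ has dimension at most $\frac12\dim M_\alpha$. The fibres of $h$ therefore have dimension at least $\frac12\dim M_\alpha-g>0$. ∎

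Let $X$ be the moduli space of slope-stable pairs $(V,\phi:V\to V\otimes K(D))$ of rank $r$ and degree $d$, with no parabolic structure, subject to the following condition. At each $p_i$ we have $\prod_j(\operatorname{Res}_{p_i}\phi-\xi_{ij})=0$, and the $\xi_{ij}$-eigenspace $V_{ij}$ has dimension $m_{ij}$.

**Lemma 2.** For every generic $\alpha$ there is an isomorphism $\mathcal M_\alpha\setminus M_\alpha\cong X\times\mathbb C^*$. The resulting map $X\times\mathbb C^*\to S\times\mathbb C$ does not depend on $\alpha$.

*Proof.* Rescaling $\phi$ reduces us to $t=1$. By Hensel's lemma, the completion of $V$ at $p_i$ splits canonically into $\phi$-invariant summands $\hat V_{ij}$ with fibres $V_{ij}$. Put
$$\hat E_i^x=\bigoplus_j z_i^{\lceil x-\alpha_{ij}\rceil}\,\hat V_{ij}. \tag{2}$$
This defines a parabolic Higgs bundle of parabolic degree $d$, with $\mathrm{gr}_{ij}E=V_{ij}$.

Conversely, let $(E,\phi)$ be given. The Hensel idempotents are polynomials in $\phi/(dz_i/z_i)$ with power series coefficients, so they split every lattice $\hat E_i^x$. The $j$-th summand jumps only on $\alpha_{ij}+\mathbb Z$. Hence $E$ has the form (2) for a unique $V$. Both constructions work over any base.

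Let $V'\subset V$ be an invariant subbundle of type $m'$. The residue theorem and (1) show that $m'$ is proportional to $m$. Its parabolic degree is therefore $\deg V'+\sum m'_{ij}\alpha_{ij}=\deg V'$, and the two notions of stability agree. Finally, $h$ records the characteristic polynomial and $\det V$, which do not involve $\alpha$. ∎

The action $s\cdot(E,\phi,t)=(E,s\phi,st)$ of $\mathbb C^*$ is *semiprojective*: its fixed locus is proper, and all limits as $s\to0$ exist. This holds because $\mathcal M_\alpha$ is proper over $B\times\mathbb C$, on which the weights of the action are positive.

Consider any smooth equivariant map from a smooth semiprojective variety to $\mathbb C$, where $\mathbb C^*$ acts on $\mathbb C$ with positive weight. The inclusion of each fibre is an isomorphism on rational cohomology, and this cohomology is pure [HR, Corollary 1.3.3 and its proof]. It is also an isomorphism on motives and Chow rings [HP, Theorem B.1, Corollary B.2].

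In particular, restriction gives
$$H^*(M_\alpha,\mathbb Q)\cong H^*(\mathcal M_\alpha,\mathbb Q)\cong H^*(X,\mathbb Q).$$
All the $M_\alpha$ are thus nonempty, and they have the motive and Chow ring of $X$.

## 3. Line bundles

### Generators of cohomology

The next proposition is proved by Lee and Lee [LL] for coprime $r,d$. They use Markman's method and the spectral correspondence of Kontsevich–Soibelman and Diaconescu–Donagi–Pantev. We give the argument under our weaker gcd condition.

**Proposition 3.** For any universal bundle $V$ on $X\times C$, the algebra $H^*(X,\mathbb Q)$ is generated by the Künneth components of $\operatorname{ch}V$ and by the components of the $\operatorname{ch}V_{ij}$. In particular $X$, $M_\alpha$ and $\mathcal M_\alpha$ are connected.

*Proof.* After twisting by a line bundle on $C$, we may assume $\chi:=d+r(1-g)\neq0$.

*The surface.* Let $\Sigma$ be the blow-up of the projective completion of the total space of $K(D)$ at the points $(p_i,\xi_{ij})$, with exceptional curves $e_{ij}$. Let $\Sigma^\circ$ be the complement of the section at infinity $\sigma$ and of the strict transforms of the fibres over $D$. Then $K_\Sigma$ is trivial on $\Sigma^\circ$.

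The surface $\Sigma^\circ$ is affine over $C$. Near $p_i$ its algebra is generated by the fibre coordinate $y$ and by $\prod_j(y-\xi_{ij})/z_i$. Pushforward to $C$ therefore identifies pure one-dimensional sheaves $F$ on $\Sigma$ supported in $\Sigma^\circ$ with pairs $(V,\phi)$ satisfying the residue equations. This also holds in families, and $V_{ij}=H^0(F|_{e_{ij}})$.

The numerical class $c=c_1(F)$ is determined linearly by $m$. By (1), every subsheaf of $F$ has class proportional to $c$. So stability of $(V,\phi)$ is equivalent to Gieseker stability of $F$, for any polarization $H$.

*A compactification.* A strictly $H$-semistable sheaf on $\Sigma$ with invariants $(c,\chi)$ has a subsheaf with invariants $(c',\chi')$ such that $0<\chi'/\chi<1$ and $H\cdot(\chi'c-\chi c')=0$. There are finitely many candidates $(c',\chi')$, because $c'$ and $c-c'$ are effective. The gcd condition gives $\chi'c-\chi c'\ne0$.

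For general $H$, the moduli space of stable sheaves with invariants $(c,\chi)$ is therefore projective. It has a universal sheaf, again by the gcd condition [HL, §4.6], and it contains $X$ as an open subset. Let $\tilde X$ be a resolution of the closure of $X$ that is an isomorphism over $X$.

*The diagonal.* Let $x\in X$ and $y\in\tilde X$. Since $F_x\otimes K_\Sigma\cong F_x$, both $\operatorname{Hom}(F_x,F_y)$ and $\operatorname{Ext}^2(F_x,F_y)$ vanish for $x\ne y$. Both are one-dimensional for $x=y$.

The relative Ext complex on $X\times\tilde X$ is represented by vector bundles $W_{-1}\xrightarrow{u}W_0\xrightarrow{v}W_1$. The class $W_0-W_{-1}-W_1$ has rank $\dim X-2$, and $u$ is injective as a map of sheaves. The cokernels of $v$ and $u^*$ are line bundles on the diagonal. Their support is the reduced diagonal because, over an Artin base, a homomorphism between these families that is nonzero on the closed fibre is an isomorphism.

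Markman's lemma [Mk, Lemma 4] says that under exactly these conditions, for $\dim X$ even and at least $2$, the diagonal has class $c_{\dim X}(W_0-W_{-1}-W_1)$.

By Grothendieck–Riemann–Roch, the image of $H^*(\tilde X)\to H^*(X)$ therefore lies in the algebra generated by the Künneth components of the Chern character of the universal sheaf on $X\times\Sigma$. By purity this image is all of $H^*(X)$.

Finally, $H^*(\Sigma)$ is generated as an $H^*(C)$-module by the Chern characters of $\mathcal O$, $\mathcal O_\sigma$ and the $\mathcal O_{e_{ij}}$. Tensoring the universal sheaf with these and pushing forward to $X\times C$ gives $V$, $0$ and $V_{ij}$. This yields the stated generators. Those of degree zero are constants, so $X$ is connected. ∎

### The common space of divisor classes

By Lemma 2 and (F1), the varieties $\mathcal M_\alpha$ are all isomorphic in codimension one over $S\times\mathbb C$. These identifications restrict to birational maps between the irreducible divisors $\{t=0\}$:
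$$b:M_\alpha\dashrightarrow M_{\alpha'}.$$
By (F1) again, each $b$ is an isomorphism in codimension one. This proves the first paragraph of Theorem A.

Fix $q\in C\setminus D$, and let $\pi$ denote projection along $C$. For **any** $\beta\in A$ define, in additive notation,
$$\lambda_\beta=-\det R\pi_*E^0-\sum_{i,j}(\beta_{ij}-\lfloor\alpha_{ij}\rfloor)\det\mathrm{gr}_{ij}E+\Big(\frac dr+1-g\Big)\det E_q \tag{3}$$
in $\operatorname{Pic}(\mathcal M_\alpha)_{\mathbb R}$. Scalars act with total weight zero, so $\lambda_\beta$ does not depend on the universal family. By (2), its restriction to $X\times\mathbb C^*$ is
$$-\det R\pi_*V-\sum\beta_{ij}\det V_{ij}+\Big(\frac dr+1-g\Big)\det V_q,$$
which does not involve $\alpha$. Since $M_\alpha$ is an irreducible principal divisor, the classes $\lambda_\beta$ on the various $\mathcal M_\alpha$ correspond to one another.

Let $N$ be the common space $N^1(\mathcal M_\alpha/S\times\mathbb C)_{\mathbb R}$.

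**Proposition 4.** Restriction $N\to N^1(M_\alpha/S)_{\mathbb R}$ is an isomorphism. There is a rational linear form $\nu$ on $N$ such that $\lambda(A)=\{\nu=1\}$.

*Proof.* The $\mathbb C^*$-action degenerates any curve in a fibre over $S\times\mathbb C$ to a cycle in a fibre of $M_\alpha\to S$. So restriction is injective.

We show that the $\lambda_\beta$ span $N^1(M_\alpha/S)_{\mathbb R}$. Let $\Lambda\subset H^2(X,\mathbb R)$ be their span, and put $\delta=c_1(V_q)=\sum_jc_1(V_{ij})$. Modulo $\Lambda$ we have
$$c_1(V_{ij})\equiv \frac{m_{ij}}r\,\delta,\qquad c_1(R\pi_*V)\equiv\frac{d+r(1-g)}r\,\delta .$$
Some product of powers of $\det R\pi_*V$ and the $\det V_{ij}$ has scalar weight one. Twisting $V$ by its inverse makes this product trivial, and then $\delta\equiv0$.

The generators of degree one come from $\det V$, hence from $\operatorname{Pic}^d(C)$. By Proposition 3, $H^2(X,\mathbb R)$ is therefore spanned by $\Lambda$ and by classes from $\operatorname{Pic}^d(C)$. The same then holds for $H^2(M_\alpha,\mathbb R)$. Classes from $\operatorname{Pic}^d(C)$ vanish on the fibres of $h$. So the $\lambda_\beta$ span, and restriction is surjective.

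For $a\in T$, the spaces $\mathcal M_{\alpha+a}$ and $\mathcal M_\alpha$ are the same variety over $S\times\mathbb C$. By (3), the class $\lambda_{\beta+a}$ on the former is $\lambda_\beta$ on the latter. Hence there is a linear automorphism $\tau_a$ of $N$ with
$$\tau_a\lambda_\beta=\lambda_{\beta+a}\quad\text{for all }\beta .$$
If some $\lambda_\beta$ were zero, the affine map $\lambda$ would vanish on $\beta+T$, and so identically. But $N\ne0$ by Lemma 1. Thus $\lambda(A)$ is a rational affine subspace that spans $N$ and misses $0$. ∎

### Positivity

**Proposition 5.** Let $\beta$ lie in the closure of the chamber of $\alpha$, and let $\Gamma\to\mathcal M_\alpha$ be a map from a smooth projective curve. Then $\lambda_\beta\cdot\Gamma\ge0$. Equality holds if and only if the objects $E_y(\beta)$, $y\in\Gamma$, are all S-equivalent. Moreover $\lambda_\alpha$ is relatively ample on $\mathcal M_\alpha$.

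*Proof.* Let $E$ be the family on $\Gamma\times C$, and let $L$ be a line bundle of large degree on $\Gamma$. Push every lattice of $E\otimes L$ forward to $C$. The higher direct images vanish, and we obtain a parabolic Higgs bundle $G$ with $\mathrm{gr}_{ij}G=H^0(\Gamma,\mathrm{gr}_{ij}E\otimes L)$.

The real K-theory class
$$\kappa=R\pi_*E^0+\sum(\beta_{ij}-\lfloor\alpha_{ij}\rfloor)\,\mathrm{gr}_{ij}E-\Big(\frac dr+1-g\Big)E_q$$
on $\Gamma$ has rank zero and degree $-\lambda_\beta\cdot\Gamma$. Riemann–Roch on $\Gamma$ and on $C$ gives
$$-\lambda_\beta\cdot\Gamma=\chi(\kappa\otimes L)=\operatorname{pdeg}G(\beta)-\frac dr\operatorname{rk}G. \tag{4}$$
Evaluation at sufficiently many points $y_s$ embeds $G(\beta)$ in $\bigoplus_sE_{y_s}(\beta)$. This sum is semistable of slope $d/r$, so $\lambda_\beta\cdot\Gamma\ge0$.

If equality holds, then $G(\beta)$ is semistable of slope $d/r$. Since $L$ has large degree, every $E_y(\beta)$ is a quotient of $G(\beta)$. So only finitely many stable objects occur as factors of the $E_y(\beta)$.

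It now suffices to show that this finiteness implies both S-equivalence and equality. Under it, some stable $Q$ of slope $d/r$ maps nontrivially to $E_y(\beta)$ for infinitely many $y$. The relative Hom sheaf on $\Gamma$ is then nonzero. A saturated line subbundle $L'$ of it gives a map $L'\boxtimes Q\to E(\beta)$ that is nonzero on every fibre. On each fibre this map is the inclusion of a parabolic subbundle with semistable quotient.

By induction on the rank, $E(\beta)$ is an iterated extension of families $L'_s\boxtimes Q_s$. So its fibres are S-equivalent. For large $L$, the bundle $G(\beta)$ is an iterated extension of the $H^0(L'_s\otimes L)\otimes Q_s$, so (4) vanishes.

Finally, the cone over the image of the chamber of $\alpha$ is open in $N$ by Proposition 4, and it consists of nef classes. By Kleiman's criterion it consists of ample classes. ∎

## 4. Crossing a wall

Call $b:M_\alpha\dashrightarrow M_{\alpha'}$ *compatible* if strict transform by $b$ is the identity of $N$, under the isomorphisms of Proposition 4. This is not automatic, because restriction to $t=0$ need not commute with strict transform.

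**Lemma 6.** Let $\beta$ be a rational point in the closures of the chambers of both $\alpha_+$ and $\alpha_-$. There are projective birational morphisms $f_\pm:M_{\alpha_\pm}\to Y$ onto a normal variety, with $b=f_-^{-1}f_+$, such that $\lambda_\beta$ is the pullback of a relatively ample class on $Y$. If $f_+$ contracts no divisor, then $b$ is compatible.

*Proof.* The class $\lambda_\beta$ is nef on $\mathcal M_{\alpha_\pm}$. It is a convex combination of classes $\lambda_{\alpha'}$ with $\alpha'$ generic. So it is relatively ample over $t\ne0$, and in particular relatively big. By the basepoint-free theorem it is semiample on both spaces.

The two section algebras agree. We thus get birational morphisms $\mathcal M_{\alpha_\pm}\to\mathcal Y$ onto one normal variety. They are isomorphisms over the complement of a subset of codimension two in $\mathcal Y$. Hence they map $M_{\alpha_\pm}$ birationally onto the divisor $\{t=0\}\subset\mathcal Y$. Let $Y$ be the normalization of this divisor.

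Let $\mathcal U\subset\mathcal Y$ be the open set over which $\mathcal M_{\alpha_+}\to\mathcal Y$ is finite, and hence an isomorphism. Then $\mathcal U$ is smooth, and $\mathcal M_{\alpha_-}\to\mathcal Y$ contracts no divisor over $\mathcal U$. By purity of the exceptional locus, this map too is an isomorphism over $\mathcal U$.

So the two total spaces are isomorphic near $M_{\alpha_+}\setminus\operatorname{Exc}(f_+)$, and corresponding line bundles agree on this set. If $\operatorname{Exc}(f_+)$ has codimension at least two in $M_{\alpha_+}$, this is compatibility. ∎

**End of the proof of Theorem A.** The map $h$ is constant on S-equivalence classes. So Lemma 6 and Proposition 5 give $f_\pm$ and identify the contracted curves.

Let $\Gamma$ be contracted by $f_+$. The affine function $\beta'\mapsto\lambda_{\beta'}\cdot\Gamma$ is positive on the chamber of $\alpha_+$ and vanishes at $\beta$. It is therefore an equation of the wall. So all curves contracted by $f_+$ lie on one numerical ray, on which $\lambda_{\alpha_-}$ is negative. The same holds with the signs exchanged.

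If $f_+$ is an isomorphism, then $b$ is compatible and $\lambda_\beta$ is ample on $M_{\alpha_+}$. For $\alpha_-$ close to $\beta$, the class $\lambda_{\alpha_-}$ is ample on both sides. So $b$ is an isomorphism. This is case (i).

If $f_+$ is small and not an isomorphism, then $f_-$ is small and $b$ is compatible. The class $\lambda_{\alpha_-}$ is $f_+$-antiample and $f_-$-ample. This is case (ii).

If $f_+$ contracts a prime divisor $Z$, then $f_-$ contracts its strict transform $Z'$. There is only one contracted ray on each side, so the negativity lemma shows that $-Z$ and $-Z'$ are both ample over $Y$. By (F1), $b$ is an isomorphism. This is case (iii). ∎

## 5. Proof of Theorem B

Define closed convex subsets of $A$ by
$$P_\alpha=\lambda^{-1}\operatorname{Nef}(M_\alpha),\qquad F_\alpha=\lambda^{-1}\overline{\operatorname{Mov}}(M_\alpha).$$
Both contain the chamber of $\alpha$.

**Lemma 7.** Every $\beta\in F_\alpha$ lies in the closed chamber of some $\alpha'$ for which $M_\alpha\dashrightarrow M_{\alpha'}$ is compatible.

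*Proof.* The segment $[\alpha,\beta)$ passes through finitely many chambers, and $\lambda$ maps it into the interior of $\overline{\operatorname{Mov}}(M_\alpha)$. Suppose compatibility is known up to the chamber of $\alpha_+$, and let $\alpha_-$ lie in the next chamber. Then $\overline{\operatorname{Mov}}(M_{\alpha_+})=\overline{\operatorname{Mov}}(M_\alpha)$.

Near the crossing point, choose a rational $\beta'$ in both closed chambers with $\lambda_{\beta'}$ in the interior of this cone. A nonzero linear form that is nonnegative on a cone is positive on its interior. So by (F2), the contraction defined by $\lambda_{\beta'}$ contracts no divisor. Lemma 6 extends compatibility to $\alpha_-$. ∎

### The cones: part 2

Let $Q_\alpha$ denote either $P_\alpha$ or $F_\alpha$. If a generic $\alpha'$ lies in the interior of $Q_\alpha$, then
$$Q_{\alpha'}=Q_\alpha. \tag{5}$$
For $F$ this follows from Lemma 7. For $P$, the compatible map $b$ also matches the ample classes $\lambda_{\alpha'}$, so it is an isomorphism.

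Thus $Q_\alpha$ is a convex union of closed chambers. The walls have finitely many directions, so $Q_\alpha$ is a rational polyhedron.

We have $Q_{\alpha+a}=Q_\alpha+a$ for $a\in T$. If $a\in T$ lies in the recession cone of $Q_\alpha$, then (5) applies to $\alpha'=\alpha+a$ and gives $Q_\alpha+a=Q_\alpha$. So the recession cone is a rational linear subspace. Equivalently, the corresponding cone in $N$ meets $\ker\nu$ in a rational linear subspace.

Suppose this cone contained a point with $\nu<0$. The segment from that point to $\lambda_\alpha$ would meet $\ker\nu$ at an interior point $x$ of the cone. Since $-x$ also lies in the cone, the cone would be all of $N$. But the negative of an ample class is not in $\overline{\operatorname{Mov}}$, because $h$ has positive-dimensional fibres.

So both cones lie in $\{\nu\ge0\}$. They are therefore the closed cones over $\lambda(P_\alpha)$ and $\lambda(F_\alpha)$, which proves part 2. Since a nef cone contains no line, we also get
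$$\operatorname{Nef}(M_\alpha)\cap\ker\nu=0. \tag{6}$$

### The minimal models: part 1

Let $M'$ be a minimal model of $M=M_\alpha$. It has rational singularities, so its rational map to the abelian variety $\operatorname{Pic}^d(C)$ is a morphism. Hence $M'$ is projective over $S$. By (F1), its ample cone is an open subcone of $\overline{\operatorname{Mov}}(M)$.

By part 2, this subcone contains $\lambda_{\alpha'}$ for some generic rational $\alpha'$. By Lemma 7, the map $M\dashrightarrow M_{\alpha'}$ is compatible. So $M'\dashrightarrow M_{\alpha'}$ carries an ample class to an ample class, and it is an isomorphism.

Finiteness follows because $T$ has finitely many orbits on chambers and $M_{\alpha'+a}=M_{\alpha'}$. The claim about motives and Chow rings was proved at the end of §2.

### The cone conjecture: part 3

Let $R=\overline{\operatorname{Mov}}(M)\cap\ker\nu$. This is the largest linear subspace of $\overline{\operatorname{Mov}}(M)$.

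*The effective movable cone is $(\overline{\operatorname{Mov}}(M)\setminus R)\cup\{0\}$.* By Lemmas 6 and 7, a movable class with $\nu>0$ is a positive combination of semiample classes on a compatible model. So it is effective.

Conversely, let $\Delta$ be an effective divisor with class in $R$. Since $R$ is rational, $\Delta$ is a nonnegative combination of effective $\mathbb Q$-divisors with classes in $R$. So we may assume that $\Delta$ is rational. Both $\pm\Delta$ lie in $\overline{\operatorname{Mov}}(M)$, so $\Delta$ has degree zero on a general complete intersection curve in a general fibre. Hence $\Delta$ misses the general fibre.

A klt pair that has a good minimal model over a dense open subset of the base has one over the whole base [HX, Theorem 1.1]. Apply this to $(M,\varepsilon\Delta)$, for small rational $\varepsilon>0$, over the Stein factorization of $h$. The map to the resulting model contracts only divisors in the diminished base locus of $\Delta$. There are none, because $\Delta\in\overline{\operatorname{Mov}}(M)$.

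The model is thus a small $\mathbb Q$-factorial modification of $M$, hence a minimal model, and $\Delta$ is nef on it. By the proof of part 1 it is a compatible $M_{\alpha'}$. Now (6) gives $\Delta\equiv0$.

*The group.* Let $\Phi$ be the image of $\operatorname{Bir}(M/S)$ in $GL(N)$. Let $a\in T$ satisfy $F_\alpha+a=F_\alpha$. Then the compatible map $M_\alpha\dashrightarrow M_{\alpha+a}=M_\alpha$ is a birational self-map acting on $N$ by $\tau_a^{-1}$. These elements form a subgroup $\Phi_0\cong\mathbb Z^{\dim R}$ of $\Phi$. It acts by translations on $\{\nu=1\}$, and cocompactly on $\lambda(F_\alpha)$.

By part 1, $\Phi$ permutes the cones $\operatorname{Nef}(M_{\alpha'})$ for generic $\alpha'\in F_\alpha$. The subgroup $\Phi_0$ has finitely many orbits on these cones. Their stabilizers in $\Phi$ are finite, since each preserves a lattice and a pointed rational polyhedral cone of full dimension. So $\Phi_0$ has finite index in $\Phi$.

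*The fundamental domain.* If $\Phi_0\ne1$, its normal core in $\Phi$ has fixed space $\ker\nu$. Then $\Phi$ preserves $\ker\nu$, the lattice and the movable cone, so it preserves $\nu$. If $\Phi_0=1$, then $\Phi$ is finite, and we replace $\nu$ by its average over $\Phi$.

In both cases $\Phi$ acts discretely on $\{\nu=1\}$ with a finite group of linear parts. So it preserves a rational Euclidean metric there. It acts cocompactly on the slice of $\overline{\operatorname{Mov}}(M)$. The Dirichlet domain in this slice, about a rational point with trivial stabilizer, is a rational polytope. The cone over it is the required fundamental domain.

By (6), every nef class is effective. The group $\operatorname{Aut}(M/S)$ acts on $\operatorname{Nef}(M)$ through a finite group, and the same construction applies. ∎

## 6. Proof of Theorem C

Assume $(*)$ throughout this section.

### Injectivity of $\lambda$

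We use the anticanonical weight, the analogue of Schofield's canonical stability for quivers:
$$\gamma_{ij}=\frac1{2r}\Big(\sum_{k<j}m_{ik}-\sum_{k>j}m_{ik}\Big).$$
It lies in $A$. At each point its entries increase strictly with $j$ and lie in $(-\frac12,\frac12)$.

Consider the smooth stack of parabolic bundles $E$, without Higgs field, of weight $\gamma$, type $m$ and parabolic degree $d$. Let $E'\subset E$ be a proper nonzero subbundle with quotient $E''$. Let $d',d''$ be the degrees of their lattices at level $-\frac12$. Riemann–Roch gives
$$\begin{aligned}\chi(\mathrm{ParHom}(E',E''))&=r'd''-r''d'+r'r''(1-g)-\sum_i\sum_{j>k}m'_{ij}m''_{ik}\\&=r'\operatorname{pdeg}E''-r''\operatorname{pdeg}E'-\tfrac12\langle m',m''\rangle .\end{aligned}$$
If $E'$ has slope at least $d/r$, then $(*)$ forces $h^1(\mathrm{ParHom}(E',E''))\ge2$.

The surjection $H^1(\mathrm{ParEnd}\,E)\to H^1(\mathrm{ParHom}(E',E''))$ kills every deformation along which $E'$ extends. Apply generic smoothness to the reduced relative Quot scheme. It follows that the bundles that are not stable have codimension at least two in the stack.

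Now vary only the lattice between the jumps $\gamma_{ij}$ and $\gamma_{i,j+1}$. It moves in a Grassmannian. The stack of pointed lines in these Grassmannians is smooth over the stack of bundles, and it is a $\mathbb P^1$-bundle over the stack of lines. So a general line avoids the locus of codimension two and consists of stable bundles.

With zero Higgs field, this line is a curve in a fibre of $M_{\alpha'}\to S$, for generic $\alpha'$ near $\gamma$. By (3), the class $\lambda_{\beta+a}-\lambda_\beta$ has degree $a_{i,j+1}-a_{ij}$ on it. If $a\in A$ makes all these degrees zero, then $a=0$. Since $\lambda:A\to N$ does not depend on the chamber, part 1 follows.

### The strictly semistable locus

Let $\alpha_\pm$ and $\beta$ be as in Theorem A. Let $U\subset M_{\alpha_+}$ be the open set where $E(\beta)$ is stable.

**Lemma 8.** The complement of $U$ has codimension at least two.

*Proof.* Let $Z$ be a component of the complement, and let $E$ be a general point of $Z$. Apply generic smoothness to a reduced relative flag Quot scheme. It gives a Jordan–Hölder filtration of $E(\beta)$ that extends along every tangent vector to $Z$ at $E$. Give its $k\ge2$ factors the parabolic structures induced from $E$, and let $m^1,\dots,m^k$ be their types.

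Let $\mathfrak g=\mathcal H(E,E)$. Let $\mathfrak b\supset\mathfrak n$ be the subcomplexes of maps that preserve, respectively strictly lower, the filtration. The map $\mathbb H^1(\mathfrak g)\to\mathbb H^1(\mathfrak g/\mathfrak b)$ kills $T_EZ$. Its Serre dual is $\mathbb H^1(\mathfrak n)\to\mathbb H^1(\mathfrak g)$, so $\operatorname{codim}Z$ is at least the rank of the latter.

Since $E$ is stable, $h^0(\mathfrak g)=1$ and $h^0(\mathfrak n)=0$. The long exact sequence then gives
$$\operatorname{codim}Z\ \ge\ h^1(\mathfrak n)-h^0(\mathfrak g/\mathfrak n)+1 .$$
By duality $h^2(\mathfrak n)=h^0(\mathfrak g/\mathfrak b)$, so $h^1(\mathfrak n)=-\chi(\mathfrak n)+h^0(\mathfrak g/\mathfrak b)$. The factors have only scalar endomorphisms, so $h^0(\mathfrak g/\mathfrak n)\le k+h^0(\mathfrak g/\mathfrak b)$. Therefore
$$\operatorname{codim}Z\ \ge\ -\chi(\mathfrak n)-k+1=\frac12\sum_s\langle m^s,m-m^s\rangle-k+1\ \ge\ \frac k2+1\ \ge\ 2 .\qquad∎$$

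### The divisorial walls

If the wall is not a flag wall, then $E(\beta)$ determines $E$. So no contracted curve meets $U$, and Lemma 8 excludes case (iii).

Suppose it is a flag wall. Since $\beta$ lies on no other wall, exactly one pair of indices $j,k$, at one point $p_i$, has colliding jumps. The merged graded piece $W$ of $E(\beta)$ has dimension $m_{ij}+m_{ik}$. The residue acts on it by an operator $\theta$ with $\theta^2=0$, say of rank $s$.

After exchanging $j$ and $k$ if necessary, recovering $E$ from $E(\beta)$ means choosing a subspace $W'$ of dimension $m_{ik}$ with
$$\operatorname{im}\theta\subset W'\subset\ker\theta .$$
If $E(\beta)$ is stable, every choice is $\alpha_+$-stable, and different choices give non-isomorphic objects. The fibres of $f_+$ are connected. So by Theorem A the fibre through $E\in U$ is the bijective image of
$$\mathrm{Gr}(m_{ik}-s,\ m_{ij}+m_{ik}-2s), \tag{7}$$
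which has dimension $(m_{ij}-s)(m_{ik}-s)$. The corresponding fibre of $f_-$ is the dual Grassmannian, as in the stratified Mukai flops of Markman and Namikawa.

*Suppose $m_{ij}\ne m_{ik}$.* Then every positive-dimensional fibre in $U$ is rational of dimension at least two. A contracted prime divisor $Z$ would meet $U$ by Lemma 8, and it would be generically fibred by such varieties.

Smooth projective rational varieties have no holomorphic 1-forms or 2-forms. Pulling $\omega$ back to a resolution of $Z$, we see that at a general point the tangent space to the fibre lies in the kernel of $\omega|_Z$. But a nondegenerate alternating form restricted to a hyperplane has a one-dimensional kernel. So no divisor is contracted.

*Suppose $m_{ij}=m_{ik}$.* The determinant of $\theta:W/W'\to W'$ is a section of $\det\mathrm{gr}_{ik}E\otimes(\det\mathrm{gr}_{ij}E)^{-1}$. This line bundle has class $\lambda_{\beta+a}-\lambda_\beta$, where $a\in A$ has $a_{ij}=1$, $a_{ik}=-1$ and all other entries zero. The class is nonzero by part 1, so the section vanishes somewhere.

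Its zero locus has codimension at most one, so it meets $U$ by Lemma 8. There it is covered by the positive-dimensional fibres (7). Since $f_+$ is birational, the zero locus is a divisor, and it is contracted.

So case (iii) occurs exactly on the mirrors.

Any two chambers in $\Omega$ are joined by a sequence of crossings of walls that are not mirrors. These crossings are compatible by Lemma 6, so $\overline\Omega\subset F_\alpha$. At each facet of $\Omega$, (F2) gives a curve $\Gamma$ such that $\lambda_{\beta'}\cdot\Gamma$ is nonnegative on $F_\alpha$ and vanishes exactly on that mirror. Hence $F_\alpha=\overline\Omega$. This proves part 2.

The recession space of $\overline\Omega$ is
$$\{a\in A: a_{ij}=a_{ik}\text{ whenever }m_{ij}=m_{ik}\},$$
which has dimension $\varrho$. So $\dim R=\varrho$, and §5 gives the claim about the group. Each nef cone has a bounded slice, and these slices are unions of chambers covering $\overline\Omega$. They are finite in number exactly when $\Omega$ is bounded, that is, when $\varrho=0$. By (F1), marked minimal models correspond bijectively to their nef cones. This proves part 3.

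### The nef cones for $g\ge2$

In this range, stable parabolic bundles exist for every type, degree and rational weight. To see this, shift the weights at $p_1$ to make the parabolic degree zero. By the Mehta–Seshadri theorem [MS], we then need an irreducible unitary representation of $\pi_1(C\setminus D)$ with prescribed local monodromies, whose determinants have product one. Choose an irreducible pair of unitary matrices on the first handle. Solve the surface relation on the second handle, using that every special unitary matrix is a commutator.

On a flag wall, take a stable bundle of weight $\beta$ with zero Higgs field. Then (7), with $s=0$, is a positive-dimensional fibre of $f_+$.

On any other wall, take $\beta$-stable bundles $E',E''$ of slope $d/r$ with zero Higgs fields, of the complementary types $m',m''$ defining the wall. Order them so that $E'$ has the smaller slope for $\alpha_+$.

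In a nonsplit Higgs extension of $E''$ by $E'$, the only proper nonzero subobject of $\beta$-slope $d/r$ is $E'$. So the extension is $\alpha_+$-stable, and it determines its extension class up to a scalar. The space of extension classes has dimension at least $\langle m',m''\rangle\ge3$. All these extensions are S-equivalent for $\beta$, so again $f_+$ has a positive-dimensional fibre.

Thus case (i) never occurs. Every facet of the chamber of $\alpha$ is cut out by a curve in $M_\alpha$, so $P_\alpha$ is the closed chamber. The nef cones in $\overline{\operatorname{Mov}}(M)$ therefore correspond bijectively to the chambers in $\Omega$. This proves part 4. ∎
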